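# Second-order quantum backreaction at the Cauchy horizon of rotating black holes in (2+1) dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the $O(\hbar^2)$ stress-energy tensor of a conformally coupled scalar field near the Cauchy horizon of a rotating BTZ black hole. The field propagates on the geometry corrected by its own $O(\hbar)$ backreaction. For horizon radii $r_+/2<r_-<r_+$, a range containing every black hole whose first-order tensor is finite there, the flux along a null geodesic behaves as $V^{-2}$ in the affine distance $V$ to the horizon. We obtain its coefficient as an explicit series. We prove that the coefficient is positive whenever $r_-$ is at least the AdS radius, and that for any smaller $r_-$ it vanishes for at most finitely many $r_+$. The vacuum polarization diverges logarithmically throughout the range. The known regularity of the BTZ Cauchy horizon is therefore lost at second order in the semiclassical equations, as Emparan and Tomašević conjectured.

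## I. Introduction

A rotating black hole contains a Cauchy horizon, beyond which initial data no longer determine the evolution. Strong cosmic censorship [1] asserts that generic perturbations make this horizon singular. In four dimensions, quantum fields appear to do so very efficiently. Their renormalized stress-energy tensor (RSET) behaves as $\langle T_{VV}\rangle\simeq C/V^2$, where $V$ is a regular null coordinate vanishing on the horizon [2–5]. Whether $C\neq0$ has usually had to be decided numerically.

The Bañados-Teitelboim-Zanelli (BTZ) black hole [6] allows an analytic treatment. Steif [7] obtained the RSET of a conformal scalar on it. Casals, Fabbri, Martínez and Zanelli [8] then solved the semiclassical Einstein equations at $O(\hbar)$. Their solution is singular on a sequence of surfaces which accumulate at the Cauchy horizon from behind, and they concluded that this horizon becomes singular.

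Dias, Reall and Santos [9] objected that only the approach from the predictable side is meaningful. They showed that, from that side, the RSET is finite near extremality. The coefficient $C$ in fact vanishes on BTZ [3]; see also [10,11]. First-order backreaction thus does not enforce censorship.

Emparan and Tomašević [12] argued that this cancellation should fail once the RSET is recomputed on the corrected geometry. They supported the argument holographically but did not calculate $C$. The closest result is that of Kolanowski and Tomašević [13]. They found numerically that $C$ is generically nonzero for a probe scalar on the quantum BTZ metric [14], which is sourced by a different, holographic, field. To our knowledge, no analytic result is available, and the second iteration has not been carried out for a free field on its own backreacted geometry.

Here we carry it out for the model of [8]. Consider a null geodesic reaching the Cauchy horizon from $r>r_-$, away from the bifurcation circle. Let $V$ be an affine parameter vanishing there, and let $T_{VV}$ be the component along the tangent. For $r_+/2<r_-<r_+$ we show that the second-order terms in the Hartle-Hawking state are

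$$
\langle T_{VV}\rangle^{(2)}=\hbar\, l_P\,\frac{\mathcal C_T+o(1)}{V^2},\qquad 
\langle\phi^2\rangle^{(2)}=\hbar\, l_P\,[\mathcal C_\phi+o(1)]\log|V| ,
\tag{1.1}
$$

with coefficients given in Eqs. (3.15) and (3.16). We prove that $\mathcal C_\phi>0$ in the whole range. We also prove that $\mathcal C_T>0$ for all $r_-\geq\ell$, and near extremality for any $r_-$. For each $r_-<\ell$, at most finitely many values of $r_+$ give $\mathcal C_T=0$.

The method is to continue the field modes in the complex radial plane, as in monodromy treatments of black hole scattering [15] and of the BTZ inner horizon [11]. This expresses $\mathcal C_T$ through the discontinuity of the first-order metric across cuts that start at the singular surfaces of [7,8]. Nothing is assumed about the physics behind the horizon.

As in [8], gravity is classical. We expand in $\hbar$ at a fixed point and only then approach the horizon.

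Section II reviews the first-order solution. Section III quantizes the field on it and derives Eq. (1.1). Section IV analyzes the coefficients and the curvature, and Sec. V summarizes. Two appendices contain the estimates. The equations are $G_{\mu\nu}-\ell^{-2}g_{\mu\nu}=\kappa\langle T_{\mu\nu}\rangle$, with $l_P=\hbar\kappa/8\pi$ and signature $(-++)$. We set $\ell=1$ in formulas.

## II. Review of the rotating BTZ black hole and its first-order backreaction

**1. Classical geometry**

Let $0<r_-<r_+$. In terms of the usual coordinates $(t,r,\theta)$, define

$$
z=\frac{r^2-r_-^2}{r_+^2-r_-^2},\qquad T=r_-\theta-r_+t,\qquad X=r_+\theta-r_-t .
$$

The BTZ metric is then

$$
ds^2=\frac{dz^2}{4z(z-1)}-(z-1)\,dT^2+z\,dX^2,\qquad (T,X)\sim(T+b,X+a),
\tag{2.1}
$$

with $a\equiv2\pi r_+$ and $b\equiv2\pi r_-$. The event horizon $z=1$ is generated by $\partial_T$ and the Cauchy horizon $z=0$ by $\partial_X$, both with unit surface gravity.

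**2. First-order RSET**

The field obeys $(\Box-R/8)\phi=0$. In units of $\hbar$, its AdS$_3$ two-point functions for Neumann and Dirichlet conditions are $[d^{-1/2}\pm(d+4)^{-1/2}]/4\pi$, where $d$ is the squared chordal distance [16]. The transparent condition of [7,8] gives their average, $1/(4\pi\sqrt d)$.

For two points at equal $z$ with separation $(\Delta T,\Delta X)$, put

$$
A=\cosh\Delta X,\quad B=\cosh\Delta T,\quad S=\sinh\Delta X\sinh\Delta T,\quad c=A+B+2 ,
$$

so that $d=2(B-1)+2(A-B)z$. Apply the stress-tensor operator to $1/(4\pi\sqrt d)$ and symmetrize under reversal of the separation. The result is a tensor $\tau_{\mu\nu}$ with nonzero components [7,8]

$$
\tau^z{}_z\equiv u=\frac{c}{16\pi d^{3/2}},\qquad \tau_{TX}=\frac{3z(z-1)S}{4\pi d^{5/2}},
\tag{2.2}
$$

$$
\tau^T{}_T=2z(z-1)u'+(3z-2)u,\qquad \tau^X{}_X=-2z(z-1)u'-(3z-1)u .
\tag{2.3}
$$

A prime denotes $d/dz$. Equation (2.3) holds for any conserved traceless tensor depending only on $z$.

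The RSET is $\hbar\sum_{n\neq0}\tau_{\mu\nu}$ evaluated at $(\Delta T,\Delta X)=(nb,na)$. We label these values by $n$ and write

$$
d_n=D_n(z+y_n),\qquad D_n=2(A_n-B_n),\qquad y_n=\frac{B_n-1}{A_n-B_n}.
$$

The singular surfaces of [7,8] are $z=-y_n$, where $y_n\sim e^{-n(a-b)}$.

On a null geodesic with $\dot x\cdot\partial_X=1$ and $\dot x\cdot\partial_T=0$, Eq. (2.3) gives $\tau_{VV}=2(1-z)u'-3u$. This is negative for $0\le z<1$, and the $n$-th term at $z=0$ is of order $e^{n(2a-5b/2)}$. The first-order flux is therefore bounded exactly when $r_->4r_+/5$. For every $r_->0$, however, $d_n\geq D_nz$ and dominated convergence give $z^2\langle T_{VV}\rangle\to0$. There is never a $V^{-2}$ term at this order.

**3. First-order metric**

A convenient gauge for the corrected metric $g_{\mu\nu}+l_Ph_{\mu\nu}$ is

$$
\begin{aligned}
ds^2={}&\frac{dz^2}{4z(z-1)+2l_P\Phi}-\Big[z-1+l_P\big(\tfrac12\Phi-(z-1)\Phi'\big)\Big]dT^2\\
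&+\Big[z+l_P\big(z\Phi'-\tfrac12\Phi\big)\Big]dX^2+2l_P\,j\,dT\,dX .
\end{aligned}
\tag{2.4}
$$

For any $\Phi(z)$ and $j(z)$, the perturbation is traceless and, to first order,

$$
R=-6,\qquad G^z{}_z-1=l_P\Phi'',\qquad G_{TX}-g_{TX}=-2l_Pz(z-1)j''.
$$

The other diagonal equations follow from the Bianchi identity and Eq. (2.3). With the source (2.2), the solution is

$$
\Phi=-4\sum_{n=1}^\infty\frac{c_n\,d_n^{1/2}}{D_n^2}+\text{linear},\qquad 
j=-8\sum_{n=1}^\infty\frac{S_n}{D_n^2\,d_n^{1/2}}+\text{linear}.
\tag{2.5}
$$

Without the linear terms, this is the solution of [8] for $r>r_-$ in another radial coordinate. As a check, the component $h_{t\theta}$ is unaffected by that change of coordinate. It equals

$$
\sum_{n=1}^\infty\frac{2(r_+^2+r_-^2)S_n-r_+r_-c_n(c_n-4)}{(A_n-B_n)^2\,d_n^{1/2}},
$$

which is their $r^2k_1$.

The terms linear in $z$ are generated by affine changes of $z$ and linear changes of $(T,X)$. They only redefine $a$ and $b$ at $O(l_P)$. We choose them so that $\Phi$ and $j$ vanish at $z=0$ and $z=1$. The horizons then keep their positions, generators and surface gravities. The series for $\Phi'$ and $j'$ converge uniformly on $z\geq0$, so the metric (2.4) is continuous up to the Cauchy horizon.

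## III. Quantum scalar field on the backreacted geometry

From now on $b<a<2b$, and $\delta$ applied to a quantity denotes its coefficient of $l_P$. We again define the transparent two-point function as the average of the Neumann and Dirichlet ones.

### A. Two-point function

The modes are $F(z)e^{i(pT+qX)}$ with $pb+qa=2\pi m$, $m\in\mathbb Z$. Since $\sqrt{-g}=1/2$ and $R=-6$, they satisfy

$$
(PF')'=QF,\qquad P=g^{zz},\qquad Q=g^{TT}p^2+2g^{TX}pq+g^{XX}q^2-\tfrac34 .
\tag{3.1}
$$

At infinity $F\propto z^{-1/4}$ (Neumann) or $F\propto z^{-3/4}$ (Dirichlet), with relative corrections $O(1/z)$. By Poisson summation, the sum over modes is

$$
\int d\mu\equiv\frac1{2\pi b}\sum_m\int dq=\sum_{k\in\mathbb Z}\int\frac{dp\,dq}{(2\pi)^2}\,e^{ik(pb+qa)} .
\tag{3.2}
$$

Continue $F$ from $z>1$ to $0<z<1$ through the upper half plane. The Hartle-Hawking two-point function between the horizons is then

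$$
\langle\phi(x_1)\phi(x_2)\rangle=\hbar\int d\mu\;e^{i(p\Delta T+q\Delta X)}\,\frac{F(z_1)\bar F(z_2)}{N},\qquad N\equiv-\operatorname{Im}(\bar FPF') .
\tag{3.3}
$$

To see this, write $F\simeq e^{i\vartheta}(z-1)^{ip/2}+\text{c.c.}$ just outside the event horizon. Just inside,

$$
F\simeq e^{i\vartheta-\pi p/2}(1-z)^{ip/2}+e^{-i\vartheta+\pi p/2}(1-z)^{-ip/2},
$$

and the conserved norm is $N=P'(1)\,p\sinh\pi p$. The symmetric part of Eq. (3.3) thus gives weight $\coth\pi p$ to the ingoing and to the outgoing waves. It gives weight $1/\sinh\pi p$, times the reflection phase, to their correlation. These are the Hartle-Hawking data on the event horizon (compare [17]).

### B. Mode energies at the Cauchy horizon

As $z\to0^+$, we have $F\simeq C_+z^{iq/2}+C_-z^{-iq/2}$. Define

$$
E(p,q)=q\,\frac{|C_+|^2+|C_-|^2}{|C_+|^2-|C_-|^2}.
\tag{3.4}
$$

Appendix A shows that the renormalized expectation values have the form (1.1), with

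$$
\mathcal C_T=\int d\mu\,\Big[\frac14-\frac\pi{16}\,\delta_{\rm D}(q)\Big]\delta E,\qquad 
\mathcal C_\phi=-\frac\pi2\int d\mu\;\delta_{\rm D}(q)\,\delta E .
\tag{3.5}
$$

Here $\delta_{\rm D}$ is the Dirac distribution, and $\delta E$ is averaged over the two boundary conditions. The $q=0$ term enters $\mathcal C_T$ through the curvature coupling, because $\langle\phi^2\rangle$ grows logarithmically. The same mechanism was found for massive fields in Reissner-Nordström in [5].

To find $E$, continue $F$ further through the upper half plane, to $z=-y<0$. Near $y=0$, the coefficients of $y^{\pm iq/2}$ are $\tilde C_\pm=e^{\mp\pi q/2}C_\pm$. Therefore

$$
E=q\coth(\pi q+\eta),\qquad e^{\eta}\equiv|\tilde C_+/\tilde C_-| .
\tag{3.6}
$$

On the BTZ background, Eq. (3.1) is real for $z<0$. The boundary condition, continued to $z\to-\infty$, makes $F$ a constant multiple of a real function $\mathcal R$. Hence $\eta=0$, and every mode is exactly thermal at the temperature of the inner horizon. This is the cancellation found in [3,10]. We normalize $\mathcal R$ by $|\tilde C_\pm|=1$.

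The correction (2.5) is not real on the negative axis. By linearity we may treat one $n$ at a time, and the only singularity is then at $z=-y_n$. Write $F=\mathcal R+l_P\delta F$ and consider the holomorphic function $\mathcal W=\mathcal R\,\delta(PF')-\delta F\,P\mathcal R'$. Equation (3.1) gives

$$
\mathcal W'=\delta P\,\mathcal R'^2+\delta Q\,\mathcal R^2 .
\tag{3.7}
$$

On the negative axis, $\operatorname{Im}(\bar FPF')=l_P\operatorname{Im}\mathcal W$. This quantity vanishes as $z\to-\infty$, where the imaginary part of $h^\mu{}_\nu$ is $O(|z|^{-3/2})$. As $z\to0^-$ it equals $-2q(|\tilde C_+|^2-|\tilde C_-|^2)=-4q\eta$. Expanding Eq. (3.6), we obtain

$$
\delta E=\frac{I}{4\sinh^2\pi q},\qquad I=\operatorname{Im}\int_{-\infty}^{0}dz\,\big(\delta P\,\mathcal R'^2+\delta Q\,\mathcal R^2\big).
\tag{3.8}
$$

The path passes above $z=-y_n$. Equivalently, $I$ is a Hadamard finite-part integral over $y>y_n$.

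The integrand is $-h^{\mu\nu}\partial_\mu\bar\varphi\,\partial_\nu\varphi$, with $\varphi=\mathcal Re^{i(pT+qX)}$. Since $h$ is traceless and $\nabla_\mu\nabla_\nu h^{\mu\nu}=\delta R=0$, we may replace it by $-h^{\mu\nu}\tau_{\mu\nu}$, where $\tau$ is now the conformal stress tensor of $\varphi$. Using Eqs. (2.3) and (2.4) and integrating by parts, we find

$$
I=-\operatorname{Im}\int_{-\infty}^0dz\,\Big\{\big[\Phi+4z(z-1)\Phi''\big]\,\tau^z{}_z-\frac{2j\,\tau_{TX}}{z(z-1)}\Big\}.
\tag{3.9}
$$

The boundary terms have no imaginary part at either end.

### C. Renormalized stress-energy tensor

The mode sum can be done without knowing $\mathcal R$ explicitly. With $T$ and $X$ unwrapped, the region $z<0$ of the metric (2.1) is a Rindler wedge of AdS$_3$. There the AdS vacuum is thermal with respect to $\partial_X$, at temperature $1/2\pi$. Its Wightman function has the Fourier transform $\mathcal R(z_1)\mathcal R(z_2)/[2q(1-e^{-2\pi q})]$, with $q$ the frequency.

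Shift $\Delta X$ by half a thermal period and average over the two boundary conditions. This gives the identity

$$
\int\frac{dp\,dq}{(2\pi)^2}\,e^{i(p\Delta T+q\chi)}\,\frac{[\mathcal R(z_1)\mathcal R(z_2)]_{\rm av}}{4q\sinh\pi q}=\frac1{4\pi\sqrt d}\bigg|_{\Delta X=\chi-i\pi}.
\tag{3.10}
$$

Let $J_n(\Delta T,\chi)$ be the same Fourier transform of the $n$-th term of $I_{\rm av}/(4q\sinh\pi q)$. By Eq. (3.10), it is obtained by inserting the tensor (2.2) in Eq. (3.9), with $A=-\cosh\chi$ and $S=-\sinh\chi\sinh\Delta T$. The order of integration is immaterial, because the integrand decays exponentially in $\chi$ and $\Delta T$, and as $y^{-2}$ at large $y$.

Introduce

$$
w=\cosh^2\frac\chi2,\qquad v=\sinh^2\frac{\Delta T}2,\qquad \lambda_n=1+\frac1{y_n}=\frac{\sinh^2(na/2)}{\sinh^2(nb/2)}>1,
$$

and let $\rho=y-y_n$. In Eq. (2.2) we then have

$$
c=2(2+v-w),\qquad d=4(w+v)(\rho+L),\qquad L=\frac{y_n(w+\lambda_nv)}{w+v}.
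$$

For $\rho>0$, Eq. (2.5) gives

$$
\operatorname{Im}\big[\Phi+4z(z-1)\Phi''\big]=\frac{4c_n}{D_n^{3/2}}\Big[\frac{1+2y_n}{\rho^{1/2}}+\frac{y_n(1+y_n)}{\rho^{3/2}}\Big],\qquad 
\operatorname{Im}j=\frac{8S_n}{D_n^{5/2}\rho^{1/2}} .
\tag{3.11}
$$

The three integrals needed are beta functions:

$$
\int_0^\infty\!\frac{\rho^{-1/2}d\rho}{(\rho+L)^{3/2}}=\frac2L,\qquad 
\text{f.p.}\!\int_0^\infty\!\frac{\rho^{-3/2}d\rho}{(\rho+L)^{3/2}}=-\frac4{L^2},\qquad
\int_0^\infty\!\frac{\rho^{-1/2}d\rho}{(\rho+L)^{5/2}}=\frac4{3L^2}.
$$

The first two combine according to

$$
\frac{4y_n(1+y_n)}{L^2}-\frac{2(1+2y_n)}{L}=\frac{2(w+v)(w-\lambda_nv)}{y_n(w+\lambda_nv)^2}.
$$

Using $D_ny_n=2(B_n-1)$, we arrive at $J_n=W_nK_n/16\pi$, where

$$
W_n=\frac{\cosh na+\cosh nb+2}{(\cosh nb-1)\sqrt{2(\cosh na-\cosh nb)}},
\tag{3.12}
$$

$$
K_n(\Delta T,\chi)=\frac{(2+v-w)(w-\lambda_nv)-\nu_n\sqrt{\lambda_n}\,\sinh\chi\sinh\Delta T}{\sqrt{w+v}\,(w+\lambda_nv)^2},
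\tag{3.13}
$$

$$
\nu_n=\frac{2\cosh(na/2)\cosh(nb/2)}{\cosh^2(na/2)+\cosh^2(nb/2)}\in(0,1].
\tag{3.14}
$$

By Eq. (3.8), $\delta E$ is $I/(4q\sinh\pi q)$ multiplied by $q/\sinh\pi q$. The resulting weight in Eq. (3.5) is

$$
\Big[\frac14-\frac\pi{16}\delta_{\rm D}(q)\Big]\frac q{\sinh\pi q}=\frac1{16\pi}\int d\chi\,e^{iq\chi}\Big[\operatorname{sech}^2\frac\chi2-\frac12\Big].
$$

The second form of the measure (3.2) now gives our main result:

$$
\boxed{\;\mathcal C_T=\frac1{256\pi^2}\sum_{n=1}^\infty W_n\sum_{k\in\mathbb Z}H_{nk},\qquad 
H_{nk}=\int_{-\infty}^\infty d\chi\,\Big[\operatorname{sech}^2\frac{\chi-ka}2-\frac12\Big]K_n(kb,\chi)\;}
\tag{3.15}
$$

and likewise

$$
\mathcal C_\phi=-\frac1{64\pi^2}\sum_{n=1}^\infty W_n\sum_{k\in\mathbb Z}\int_{-\infty}^\infty d\chi\,K_n(kb,\chi).
\tag{3.16}
$$

The index $n$ labels the images that source the metric, and $k$ those of the field propagating on it.

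To see that the series converge, consider the plane vectors

$$
\Big(2+v-w,\;2\sqrt{(w-1)(1+v)}\Big)\qquad\text{and}\qquad\Big(w-\lambda_nv,\;\pm2\nu_n\sqrt{\lambda_nvw}\Big).
$$

For the appropriate sign, their scalar product is the numerator of $K_n$. The first has length $w+v$, and the second has length at most $w+\lambda_nv$. Hence

$$
|K_n|\leq\frac{\sqrt{w+v}}{w+\lambda_nv}\leq\frac1{\sqrt{w+\lambda_nv}}\leq\frac1{\sqrt{w+v}} .
\tag{3.17}
$$

The $k$-sums are thus bounded uniformly in $n$ and $a$. Since $W_n\sim e^{n(a/2-b)}$, both series converge absolutely for $a<2b$.

## IV. Analysis of the second-order backreaction

*Vacuum polarization*

Differentiation shows that the part of $K_n$ even in $\chi$ is

$$
\partial_\chi\Big[\frac{\sinh\chi}{\sqrt{w+v}\,(w+\lambda_nv)}\Big]-\frac{1+v}{\sqrt{w+v}\,(w+\lambda_nv)}\Big[\frac{2\lambda_nv}{w+\lambda_nv}-\frac v{w+v}\Big].
\tag{4.1}
$$

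The first term integrates to zero. The second vanishes for $k=0$ and is strictly negative otherwise, because $\lambda_n>1$. Therefore $\mathcal C_\phi>0$. The second-order vacuum polarization diverges to $-\infty$ for **every** black hole with $r_+/2<r_-<r_+$.

*Black holes with $r_-\geq\ell$*

For $k=0$ we have $K_n=(2-w)w^{-3/2}$, so

$$
H_{n0}=\frac12\int d\chi\,\frac{(2-w)^2}{w^{5/2}}=\frac\pi2 .
\tag{4.2}
$$

For $k\neq0$, the square bracket in Eq. (3.15) has modulus at most $1/2$. Put $\Gamma=\cosh(kb/2)$ and $\xi=\sinh(\chi/2)$. Equation (3.17) gives

$$
|H_{nk}|\leq2\int_0^\infty\frac{d\xi}{\sqrt{(1+\xi^2)(\Gamma^2+\xi^2)}}\leq\frac4\Gamma\operatorname{arcsinh}\sqrt\Gamma .
\tag{4.3}
$$

In the last step we used the symmetry $\xi\to\Gamma/\xi$ to restrict the integral to $\xi<\sqrt\Gamma$.

The bound decreases with $b$. At $b=2\pi$ it is below $0.670$ for $k=1$ and below $0.053$ for $k=2$. All $k\geq3$ together give less than $0.004$. Thus $\sum_kH_{nk}>\pi/2-1.454>0.11$ for all $n$, and

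$$
\mathcal C_T>\frac{0.11}{256\pi^2}\sum_{n=1}^\infty W_n>0\qquad(r_-\geq\ell).
\tag{4.4}
$$

The same bound gives, uniformly in $a$ for large black holes,

$$
\mathcal C_T=\frac{1+O(be^{-b/2})}{512\pi}\sum_{n=1}^\infty W_n .
\tag{4.5}
$$

*Near-extremal black holes of any size*

Fix $b$ and let $a\to b^+$, so that $\lambda_n,\nu_n\to1$. With $\sigma_\pm=(\chi\pm kb)/2$, we have

$$
w+v=\cosh\sigma_+\cosh\sigma_-,\qquad w-v=1+\sinh\sigma_+\sinh\sigma_-,
$$

and $\sinh\chi\sinh kb=\sinh^2\sigma_+-\sinh^2\sigma_-$. The numerator of $K_n$ therefore factorizes as $(1-\sinh^2\sigma_+)\cosh^2\sigma_-$. It follows that $H_{nk}$ becomes an autocorrelation:

$$
H_{nk}\to4\int d\sigma\,f(\sigma)f(\sigma+kb),\qquad f(\sigma)=\Big(\operatorname{sech}^2\sigma-\frac12\Big)\sqrt{\operatorname{sech}\sigma}.
$$

The limit can be taken inside the sums, by Eq. (3.17) and the inequality $\cosh na-\cosh nb\geq n(a-b)\sinh nb$. We obtain

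$$
\lim_{a\to b^+}\sqrt{a-b}\;\mathcal C_T=\frac1{32\pi^2}\sum_{n=1}^\infty\frac{\coth^2(nb/2)}{\sqrt{2n\sinh nb}}\;\int_0^bd\sigma\,\Big[\sum_{k\in\mathbb Z}f(\sigma+kb)\Big]^2 .
\tag{4.6}
$$

The periodic sum is not identically zero, since $\int f\,d\sigma=-\frac16\int\sqrt{\operatorname{sech}\sigma}\,d\sigma\neq0$. Hence $\mathcal C_T\to+\infty$ as $a\to b^+$, for every $b>0$. This is the regime in which the first-order Cauchy horizon is smoothest [9].

*Generic black holes*

Now let $a\to2b^-$ at fixed $b$. For $a\geq3b/2$, we have $\lambda_n\to\infty$ uniformly as $n\to\infty$. Equations (3.17) and (4.2) then give $\sum_kH_{nk}\to\pi/2$ uniformly. Since $\sum_nW_n$ diverges as $a\to2b^-$, again $\mathcal C_T\to+\infty$.

Appendix B shows that $\mathcal C_T$ is real-analytic on $0<b<a<2b$. At fixed $b$, it is thus an analytic function of $a\in(b,2b)$ that is positive near both endpoints. Consequently, **for each $r_-$, at most finitely many $r_+\in(r_-,2r_-)$ have $\mathcal C_T=0$**. The exceptional set, if there is one, is closed in the parameter range, has measure zero, and lies in $r_-<\ell$.

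*Curvature*

Contract the semiclassical equations with the null tangent and restore $\ell$. The second-order Ricci curvature is

$$
R^{(2)}_{VV}=8\pi\Big(\frac{l_P}\ell\Big)^2\,\frac{\mathcal C_T+o(1)}{V^2}.
\tag{4.7}
$$

This is a component in a parallelly propagated frame, so its divergence is not a coordinate effect.

In three dimensions, the transverse separation $\zeta$ of neighboring null geodesics obeys $d^2\zeta/dV^2=-R_{VV}\zeta$. Its first-order correction stays finite at the horizon. Its relative second-order correction is $8\pi(l_P/\ell)^2\mathcal C_T\log|V|$, which describes unbounded focusing when $\mathcal C_T>0$. In that case the double integral of $R^{(2)}_{VV}$ diverges. At this order, that is the Clarke-Królak condition for a singularity to be strong in Tipler's sense [18].

## V. Summary and discussion

We have taken the semiclassical expansion of [8] one order further at the Cauchy horizon, approached from the predictable region.

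**Rotating black hole**

- For $r_+/2<r_-<r_+$, the second-order flux and vacuum polarization are given by Eqs. (1.1), (3.15) and (3.16).
- The vacuum polarization always diverges. The $V^{-2}$ coefficient is positive for $r_-\geq\ell$ and near extremality, and it is generically nonzero in the rest of the range.
- For $r_-\leq4r_+/5$, the curvature is already unbounded at first order, although it grows more slowly than $V^{-2}$. The two ranges overlap. A generic rotating nonextremal BTZ black hole therefore has unbounded curvature at its Cauchy horizon by order $\hbar^2$.
- The singular surfaces found in [7,8] lie outside the predictable region, as stressed in [9]. As branch points of the analytically continued metric, they nevertheless fix the second-order divergence through Eq. (3.9).

**Extensions and open questions**

- We have not shown that the exceptional set is empty for $r_-<\ell$.
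- For $r_-\leq r_+/2$, the series (3.15) diverges, and we make no second-order claim.
- Our statements concern terms of a perturbative expansion in the Hartle-Hawking state. They do not determine the geometry that finally replaces the horizon, and they omit graviton loops.
- Equation (3.8) uses little beyond the analyticity and fall-off of the perturbation. It should also apply to massive fields and to the weakly backreacted limit of the metric studied in [13].

## Appendix A: The limit to the Cauchy horizon

We derive Eq. (3.5) and justify summing over $n$ term by term. Since $a<2b$, we can fix $\gamma$ with

$$
\frac12<\gamma<\min\Big\{1,\frac b{2(a-b)}\Big\}.
$$

**1. Normal form**

Change the linear terms in Eq. (2.5) so that $\Phi$, $\Phi'$, $j$ and $j'$ all vanish at $z=0$. This rescales $z$ and $T$ and shifts $X$ by a multiple of $T$. It leaves $q$ and $\delta E$ unchanged, and moves $a$ and $b$ by $O(l_P)$. The latter change does not affect the limits, because the first-order sums for $V^2\langle T_{VV}\rangle$ and $z\partial_z\langle\phi^2\rangle$ vanish at $z=0$, together with their $a$- and $b$-derivatives.

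The $n$-th terms of $\Phi'$ and $j'$, and their derivatives under $z\partial_z$, are now $O(e^{-nb/2}\min\{1,z/y_n\})$. Their sums are therefore $O(z^\gamma)$.

For $z\leq1/2$, put $x=-\frac12\log z$ and $\psi=(-P/4zN)^{1/2}F$. Let a dot denote $d/dx$. Then

$$
\ddot\psi+\Omega^2\psi=0,\qquad \Omega^2\big|_{l_P=0}=\frac{q^2}{1-z}+\frac{zp^2}{(1-z)^2}+O(z).
$$

With $\omega^2\equiv1+q^2+e^{-2x}p^2$, the variation $\delta\Omega^2$ and its $x$-derivatives are $O(e^{-2\gamma x}\omega^2)$. The triple $Y=(|\psi|^2,\operatorname{Re}\bar\psi\dot\psi,|\dot\psi|^2)$ obeys

$$
\dot Y_1=2Y_2,\qquad\dot Y_2=Y_3-\Omega^2Y_1,\qquad\dot Y_3=-2\Omega^2Y_2 ,
\tag{A1}
$$

and $Y_3+q^2Y_1\to E$ as $x\to\infty$.

Along a null geodesic,

$$
T_{VV}=\Big(\frac{d\phi}{dV}\Big)^2-\frac18\frac{d^2(\phi^2)}{dV^2}+\frac18R_{VV}\phi^2 .
$$

Near the horizon $z\propto|V|$, both $|dx/dV|$ and $|dX/dV|$ approach $1/(2|V|)$, and $dT/dV$ is bounded. Apart from terms odd in $(p,q)$, which cancel, a mode therefore contributes to $V^2\langle T_{VV}\rangle/\hbar$ the amount

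$$
\frac14(Y_3+q^2Y_1)-\frac1{32}\ddot Y_1-\frac1{16}\dot Y_1+\dots
\tag{A2}
$$

The omitted terms are linear in $(\omega^2Y_1,Y_2,Y_3)$. Their coefficients are $O(e^{-x})$, with variations $O(e^{-2\gamma x})$. The contribution to $\partial_x\langle\phi^2\rangle/\hbar$ is $\dot Y_1$, up to terms of the same type.

**2. Renormalization**

The interior is a homogeneous cosmology, so we may use adiabatic subtraction [19]. Write $Y=Y^{\rm ad}+Z$. Here $Y^{\rm ad}$ is the WKB solution of Eq. (A1), taken to high order and cut off smoothly so that it vanishes for $\omega\leq2$. It solves Eq. (A1) up to an error $O(\omega^{-M})$, with $M$ as large as we wish. The variation of the error is $O(e^{-2\gamma x}\omega^{-M})$.

Only $\int d\mu\,Y^{\rm ad}$ needs renormalizing. In three dimensions, this means dropping the power divergences of the $k=0$ term of Eq. (3.2). Change variables to $(e^{-x}p,q)$, with Jacobian $e^x$. In these variables the integrand is a smooth symbol, whose variation is $O(e^{-2\gamma x})$ in every symbol seminorm. The terms with $k\neq0$ decay rapidly in $k$. The total variation is thus $O(e^{(1-2\gamma)x})$, which tends to zero.

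**3. The remainder**

At $z=1/2$, the remainder $Z$, its variation and their $q$-derivatives are $O(\omega^{-M})$. This is the Hadamard property in mode form. To verify it, follow $F$ from $i\infty$ down the line $\operatorname{Re}z=1/2$.

A Liouville transformation to $[z(1-z)]^{1/8}F$ maps that line to a finite interval, with a regular Neumann or Dirichlet end at $i\infty$. The potential has real part $(p^2+q^2)/(2\sqrt{z(1-z)})+O(1)$. For large momenta the solution thus grows exponentially toward the real axis, where it lies on the positive-frequency WKB branch up to exponentially small terms. Its derivatives in $l_P$ and $q$ are given by integrals like that of Eq. (3.7), which are dominated by the same endpoint.

Next we bound the evolution. Let $\langle p\rangle=\sqrt{1+p^2}$ and $x_p=\log\langle p\rangle$.

- For $x\leq x_p$, the energy $|\dot\psi|^2+(\Omega^2+\text{const})|\psi|^2$ has bounded logarithmic derivative. From time $x_1$ on, it grows at most by a fixed power of $\omega(x_1)$.
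- For $x\geq x_p$, $\Omega^2$ approaches $q^2$ exponentially. Then $\dot\psi$ and $q\psi$ stay bounded, and $\psi$ grows at most linearly.

Apply Duhamel's formula to $Z$ and then to $\delta Z$. After increasing $M$, the quantities $|\delta Z_3|$ and $q^2|\delta Z_1|$ are bounded, uniformly in $x$, by a constant times

$$
\int_0^\infty dx_1\,e^{-2\gamma x_1}\,\omega(x_1)^{-4}\big[1+(x_1-x_p)_+\big]^{M'}\leq\text{const}\times\langle p\rangle^{-2\gamma}\langle q\rangle^{-2},
\tag{A3}
$$

for some fixed $M'$. The same bound holds for $\omega^2\delta Z_1$ and $\delta Z_2$, with an extra factor $[1+(x-x_p)_+]^2$.

The right side of Eq. (A3) is integrable against $d\mu$, because $2\gamma>1$. By dominated convergence, the first term of Eq. (A2) gives $\frac14\int d\mu\,\delta E$. The term $\ddot Y_1$ becomes purely oscillatory in $qx$ and drops out by the Riemann-Lebesgue lemma. So does $\dot Y_1$ for $|q|\geq1$. The omitted terms give $O(e^{(1-2\gamma)x})$ times a power of $x$.

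It remains to treat $\dot Y_1$ for $|q|\leq1$. At fixed $m$, let $\tilde x=x-\log\langle m\rangle$. Choose real solutions $\psi_1\simeq\cos q\tilde x$ and $\psi_2\simeq q^{-1}\sin q\tilde x$, and write

$$
Y_1=e_1\psi_1^2+2e_2\psi_1\psi_2+e_3\psi_2^2,\qquad E=q^2e_1+e_3 .
$$

Differentiating Duhamel's formula in $q$ only adds powers of $\omega$ and $\tilde x$. Hence $\delta e_i$ and $\partial_q\delta e_i$ are $O(\langle m\rangle^{-2\gamma})$.

The only term of $\delta\dot Y_1$ that survives the $q$-integration is $\delta e_3\sin(2q\tilde x)/q$. Its integral is a Dirichlet integral. It is $O(\langle m\rangle^{-2\gamma})$ uniformly in $x$, and it tends to $\pi\,\delta E|_{q=0}$. Therefore

$$
\int d\mu\,\delta\dot Y_1\to\pi\int d\mu\,\delta_{\rm D}(q)\,\delta E .
$$

Together with $x\simeq-\frac12\log|V|$, this proves Eq. (3.5).

**4. The sum over $n$**

For a fixed mode, $\delta E$ is the sum of the contributions of the separate $n$. Indeed, Eq. (2.5) converges locally uniformly for $\operatorname{Re}z\geq0$, with the summable bounds of part 1 near $z=0$.

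To exchange this sum with $\int d\mu$, note from Eq. (3.13) that each $\Delta T$-derivative multiplies the bound $(w+\lambda_nv)^{-1/2}$ by $O(\sqrt{\lambda_n})$. For $0<\epsilon<1/2$, that bound is at most $w^{-\epsilon}(\lambda_nv)^{\epsilon-1/2}$, which is integrable in $(\Delta T,\chi)$. The Fourier transform of $K_n$ is therefore

$$
O\big(\lambda_n^{\epsilon-1/2}(1+p^2/\lambda_n)^{-1}\big),
$$

and its sum over $m$ is $O(\lambda_n^\epsilon)$, uniformly in $q$. The weight $q/\sinh\pi q$ is integrable, and $\sum_nW_n\lambda_n^\epsilon$ converges for small $\epsilon$. The exchange and the Poisson summation are thus justified.

## Appendix B: Analyticity of the flux coefficient

Let $(a,b)$ range over a complex neighborhood of small radius $\epsilon$ around a real point with $b<a<2b$. Since $H_{n,-k}=H_{nk}$ and $H_{n0}$ is constant, we may take $k\geq1$.

Define $s$ by $\sinh(s/2)=\sqrt{\lambda_n}\sinh(kb/2)$. Then $s-kb-n(a-b)$ is holomorphic and bounded, uniformly in $n$ and $k$. It is real for real parameters, so its imaginary part is $O(\epsilon)$. The denominators in Eq. (3.13) factorize:

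$$
w+v=\cosh\frac{\chi+kb}2\cosh\frac{\chi-kb}2,\qquad w+\lambda_nv=\cosh\frac{\chi+s}2\cosh\frac{\chi-s}2 .
$$

In $H_{nk}$, replace the real axis by the segment $[-kb,kb]$ together with the two rays $\pm[kb+(a-b)\mathbb R_+]$. This contour has slope $O(\epsilon)$. It passes through $\pm kb$ and $ka$, and within $O(\epsilon)$ of $\pm s$.

On the contour, each argument $\sigma$ of the four hyperbolic cosines above, and of the hyperbolic secant in Eq. (3.15), satisfies $|\operatorname{Im}\sigma|\leq O(\epsilon)(1+|\operatorname{Re}\sigma|)$. Hence $|\cosh\sigma|$ is comparable to $\cosh\operatorname{Re}\sigma$, uniformly in $n$ and $k$. No singularity meets the contour, so $H_{nk}$ is holomorphic.

The factor $\nu_n$ stays bounded. The numerator of $K_n$ is therefore at most a constant times

$$
(\cosh\operatorname{Re}\chi+\cosh k\operatorname{Re}b)(\cosh\operatorname{Re}\chi+\cosh\operatorname{Re}s).
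$$

It follows that $|K_n|\leq\text{const}\times(\cosh\operatorname{Re}\chi+\cosh k\operatorname{Re}b)^{-1/2}$, and so $H_{nk}=O(ke^{-k\operatorname{Re}b/2})$. Also $W_n=O(e^{n\operatorname{Re}(a/2-b)})$. The series (3.15) converges uniformly on the neighborhood, and its sum is holomorphic.
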